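# Pinned Chemical Potential and Phase Separation in Projected SO(5) Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the projected SO(5) model with $s$ bosons per site in dimension $d\ge2$. We obtain the energy barrier between antiferromagnetism and superconductivity in closed form and prove that it is the exact leading quantum correction. For large but finite $s$ we then prove that the chemical potential is exactly constant over almost the whole doping range $0<\rho<\rho_c$. The ground state in this range is macroscopically phase separated, which excludes uniform mixed states and stripes of any period. These results hold for nearest-neighbor repulsion below an explicit threshold, and the threshold is sharp.

## I. Introduction

The SO(5) theory treats antiferromagnetism (AF) and superconductivity (SC) in the cuprates as two orientations of one superspin [1,2]. The Mott gap is an obstacle to this picture, since it makes charge and spin excitations very unequal at half-filling. Zhang, Hu, Arrigoni, Hanke and Auerbach [3] addressed it by projecting out the particle pairs (see also [4]). The mean-field energy of their model can be independent of the superspin angle. The chemical potential then stays fixed while the hole-pair density rises from $0$ to $\rho_c$, as is suggested by experiments on LSCO [5]. They also computed Gaussian fluctuations for a soft-core version at low boson density, found a small barrier, and predicted a first order transition. The effects of repulsion and the possibility of stripes were left open.

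Later work has been perturbative [6] or numerical. Monte Carlo simulations show a density jump in two and three dimensions [7,8], which a modest repulsion removes [7,9]. To our knowledge none of this has been proved, and three questions remain.

1) How high is the barrier at general boson density? Does the Gaussian calculation give it correctly in an infinite system with gapless modes?

2) Is the chemical potential exactly pinned in the quantum model? No finite order of the $1/s$ expansion can decide this, because an arbitrarily small curvature of the energy turns a jump into a steep crossover.

3) Is the ground state at intermediate doping uniform, striped or phase separated?

In this work we answer these questions for the large-$s$ model introduced in the Appendix of Ref. [3]. The answers to the second and third hold at fixed, finite $s$.

The available rigorous methods do not cover this problem. Quantum Pirogov–Sinai theory [10] perturbs gapped classical states. The large-spin method of Ref. [11] needs positive temperature and reflection positivity, which is not available for doped bosons. The quantum Peierls argument of Yin and Lucas [12] allows gapless phases, but starts from a commuting Hamiltonian and leaves superfluids open. Here both phases are expected to have Goldstone modes, no symmetry relates them, and the barrier between them is itself a quantum effect.

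We combine coherent states [13], spin wave theory in boxes [14], and coarse-grained contours [15] with an induction on the volume in the spirit of Zahradník [16]. The new step is to run this induction with convexity in the density in place of a cluster expansion, so that no gap is needed.

## II. Construction of the large-$s$ model

Every site of $\mathbb Z^d$ carries exactly $s$ bosons of five kinds: a singlet $t_0$, magnons $t_j$ ($j=2,3,4$), and a hole pair $t_h$. There are no particle pairs, so the Gutzwiller constraint is exact. Let $N_0=t_0^\dagger t_0$, $N_h=t_h^\dagger t_h$, and

$$X_j=t_j^\dagger t_0+t_0^\dagger t_j,\qquad X_1=t_h^\dagger t_0+t_0^\dagger t_h,\qquad X_5=i(t_h^\dagger t_0-t_0^\dagger t_h).$$

We fix $J>0$ and $|\Delta|<K\equiv2dJ$, and write

$$\delta=\Delta/K,\qquad \rho_c=\sin^2\theta_0=\tfrac12(1-\delta),\qquad r=1-\rho_c .$$

The Hamiltonian is

$$H=\sum_{\langle xx'\rangle}\Big[h(x,x')+\frac V{s^2}N_h(x)N_h(x')\Big]-\mu\sum_xN_h(x),\tag{2.1}$$

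$$h(x,x')=\frac{\Delta}{2d}\big(2s-N_0(x)-N_0(x')\big)-\frac J{2s}\sum_{a=1}^5X_a(x)X_a(x')+\frac{sK\rho_c^2}{d}.$$

For $s=1$ and $V=0$ this is the hard-core model of Ref. [3] at its symmetric point $J_c=2J_s=2J$. The chemical potential and the energy are measured from their mean-field values.

Let $e_s(\rho)$ be the least energy per site at $\mu=0$ among translation invariant states with $\langle N_h\rangle=s\rho$. It is convex, and it is the limit of the corresponding minima on large tori. A *ground state* is a translation invariant state that minimizes the energy per site of $H$. Throughout, $C$ and $c$ denote positive constants depending only on $d,J,\Delta,V$.

A unit vector $\xi\in\mathbb C^5$, with $\xi_0\ge0$, defines the coherent state $|\xi\rangle\propto(\xi\cdot t^\dagger)^s|0\rangle$. In it $\langle X_a\rangle=sm_a$, where $m_j=2\xi_0\,\mathrm{Re}\,\xi_j$ and $m_1+im_5=2\xi_0\xi_h$. A product of two such states has $\langle h\rangle=s\phi$, with

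$$\phi=\frac J4|m-m'|^2+\frac{v(\xi)+v(\xi')}{2d},\qquad v=K(1-\xi_0^2-\rho_c)^2+K\xi_0^2\sum_j(\mathrm{Im}\,\xi_j)^2.\tag{2.2}$$

The zeros of $\phi$ form a sphere of uniform superspin directions. This is the projected SO(5) symmetry.

To *align* $\xi$ is to replace it by the vector

$$(\xi_0,\xi_2,\xi_3,\xi_4,\xi_h)=(\cos\theta,\ \sin\theta\cos\alpha,\ 0,\ 0,\ \sin\theta\sin\alpha),\qquad 0\le\theta,\alpha\le\tfrac\pi2,$$

that has the same $\xi_0$ and $|\xi_h|$. This cannot increase $\phi$. We put $y=\sin^2\alpha$. The AF state $\xi^A$ and the SC state $\xi^S$ have $\theta=\theta_0$, with $\alpha_A=0$ and $\alpha_S=\pi/2$ respectively. For aligned vectors,

$$c\,\phi\le(\theta-\theta_0)^2+(\theta'-\theta_0)^2+(\alpha-\alpha')^2\le C\phi .\tag{2.3}$$

Indeed, $v$ is comparable to $(\theta-\theta_0)^2$, and $|m-m'|\ge c|\alpha-\alpha'|$ when $\theta$ and $\theta'$ are near $\theta_0$.

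We shall use three properties of coherent states. The symbol $\mathbb E$ denotes an average over measurement outcomes.

**(M)** Measuring a site in the resolution of the identity by the states $|\xi\rangle$ leaves it in a random coherent state. On average this replaces $t_a^\dagger t_b$ by $\frac s{s+5}(t_a^\dagger t_b+\delta_{ab})$ [13]. Hence $\langle h\rangle$ changes by at most $C$ on each bond at a measured site. In particular $h\ge-C$.

**(O)** Integrating over phases shows that the outcomes $|\xi_a|^2$ can be generated in two steps. First draw the occupation numbers $N_a$ from the state, and then draw a Dirichlet vector with parameters $N_a+1$ at each site. In this joint distribution $\mathbb E(|\xi_h|^2-N_h/s)^2\le C/s$.

**(A)** Suppose a finite set of sites is coupled by $h$ to neighbors held in coherent states. Aligning these neighbors cannot raise the lowest eigenvalue. This remains true if any function of the hole numbers is added to the Hamiltonian. The proof is in Appendix A.

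## III. Quantum corrections to the superspin potential

We expand about the uniform state $(\theta_0,\alpha)$. There are four local modes, with canonical variables $\hat x_i,\hat p_i$. Mode 1 changes $\theta$, mode 2 changes $\alpha$, and modes 3 and 4 are transverse magnons. Their mean-field excitation energies are $K,Kr,Kr,Kr$. To leading order, the fluctuating parts of the superspin divided by $\sqrt{2s}$ are

$$\cos\alpha\,X_2+\sin\alpha\,X_1\to\delta\,\hat x_1,\qquad \cos\alpha\,X_1-\sin\alpha\,X_2\to\sqrt r\,\hat x_2,$$

$$X_{3,4}\to\sqrt r\,\hat x_{3,4},\qquad X_5\to\sin\alpha\,\hat p_1+\sqrt r\cos\alpha\,\hat p_2 .$$

An eigenvector of the adjacency matrix with eigenvalue $2d\gamma$ therefore contributes

$$\frac K2\Big[(1-\delta^2\gamma)\hat x_1^2+\hat p_1^2+r\sum_{i=2}^4\big((1-\gamma)\hat x_i^2+\hat p_i^2\big)-\gamma\big(\sin\alpha\,\hat p_1+\sqrt r\cos\alpha\,\hat p_2\big)^2-1-3r\Big].\tag{3.1}$$

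In units of $K$, modes 3 and 4 have frequency $r\sqrt{1-\gamma}$. The squared frequencies of modes 1 and 2 are the eigenvalues of the product of the potential and kinetic matrices. This product has

$$\mathrm{tr}=(1-\delta^2\gamma)(1-\gamma y)+r^2(1-\gamma)(1-\gamma+\gamma y),\qquad\det=r^2(1-\delta^2\gamma)(1-\gamma)^2 .$$

The square of the sum of the two frequencies is $\mathrm{tr}+2\sqrt{\det}$, which is *linear* in $y$. Their sum is thus

$$\omega_y=\sqrt{(1-y)\omega_A^2+y\,\omega_S^2},$$

$$\omega_A=\sqrt{1-\delta^2\gamma}+r(1-\gamma),\qquad\omega_S=\sqrt{1-\gamma}\,\big(\sqrt{1-\delta^2\gamma}+r\big).$$

With $\gamma=d^{-1}\sum_i\cos k_i$, the zero-point energy and the repulsion give the potential

$$W(y)=\frac K2\int\frac{d^dk}{(2\pi)^d}\Big[\omega_y+2r\sqrt{1-\gamma}-1-3r\Big]+dV\rho_c^2y^2 .\tag{3.2}$$

Let $\lambda_c=[W(1)-W(0)]/\rho_c$. The barrier is the height of $W$ above its chord,

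$$B(y)=W(y)-W(0)-\lambda_c\rho_cy=y(1-y)\big[\beta(y)-dV\rho_c^2\big],\tag{3.3}$$

$$\beta(y)=\frac K2\int\frac{d^dk}{(2\pi)^d}\,\frac{(\omega_A-\omega_S)^2}{\omega_y+(1-y)\omega_A+y\,\omega_S}.$$

For $d\ge2$ we have $\omega_A,\omega_S\ge c|k|$ with $1/|k|$ integrable. Hence $W$ is Lipschitz and $\beta$ is continuous on $[0,1]$. Since $\omega_A\ne\omega_S$ near $k=0$, $\beta$ is strictly positive. We define

$$V_c=\frac1{d\rho_c^2}\min_{0\le y\le1}\beta(y)>0 .\tag{3.4}$$

For $V<V_c$, which includes the model without repulsion,

$$c\,y(1-y)\le B(y)\le C\,y(1-y).\tag{3.5}$$

We measure the local character of a state by $u(x)=\min\{N_h(x)/s\rho_c,\,1\}$. It is near $0$ in the AF state and near $1$ in the SC state. Our main result is the following.

**Theorem.** *Let $d\ge2$ and $|\Delta|<2dJ$.*

*(a) For any $V$, the lowest limiting energy per site at $\mu=0$ of translation invariant states in which $N_h/s\to\rho_cy$ in probability as $s\to\infty$ is $W(y)$. For $0<\rho<\rho_c$, $e_s(\rho)$ converges to the convex envelope of $W$ at $y=\rho/\rho_c$.*

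*(b) Let $V<V_c$ and $\eta>0$ be small. For all sufficiently large $s$, $e_s(\rho)$ is exactly linear on $[\eta,\rho_c-\eta]$. Its slope $s\mu_c$ tends to $\lambda_c$.*

*(c) For the same $s$, every ground state at $\mu=\mu_c$ satisfies*

$$\langle u(x)(1-u(x'))\rangle\le\eta\qquad\text{for all }x,x'.$$

For $V>V_c$ the barrier $B$ is negative somewhere. Part (a) then shows that (b) fails for small $\eta$, so the threshold is sharp.

## IV. Local energy estimates

Fix a small $\epsilon>0$. We divide the lattice into cubic *cells* of side $\ell$. The cells are grouped into cubic *tiles* of side $w$, where $\sqrt s\le w\le2\sqrt s$. This is the width of a domain wall. The outermost sites of a cell form its *skin*.

For a configuration $\zeta$ on a set $Z$, let $\Phi_Z(\zeta)$ be the sum of $\phi$ over bonds inside $Z$. For a cell $Q$ and aligned $\zeta$, hold the skin sites in the states $|\zeta_x\rangle$. Let $E_Q(\zeta)$ be the lowest eigenvalue of the part of $H$ inside $Q$, taken at $\mu=\lambda_c/s$ with $W(0)$ subtracted per site.

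**Lemma 1.** *For sufficiently large $\ell\ge1/\epsilon$, and then sufficiently large $s$,*

$$E_Q(\zeta)\le2s\Phi_Q(\zeta)+\sum_{x\in Q}B(y_x)+\epsilon\ell^d .\tag{4.1}$$

*If $\zeta$ minimizes $\Phi_Q$ for its given skin values, then also*

$$E_Q(\zeta)\ge\frac s2\Phi_Q(\zeta)+\sum_{x\in Q}B(y_x)-\epsilon\ell^d .\tag{4.2}$$

This is the harmonic approximation for a fixed finite system, and is proved in Appendix B. From now on $\ell$ is fixed and $s$ is large.

Two cubes *touch* if they share at least a corner. The *shell* $\partial\Omega$ of a union of tiles $\Omega$ consists of its tiles that touch a tile outside it. Absolute values of sets of sites denote their volumes.

A *boundary problem* $P$ declares finitely many tiles *active*, and we call their union $\Lambda$. Every other tile is *frozen* in $\xi^A$ or $\xi^S$, and frozen tiles of different types never touch. A state of $P$ is an arbitrary state on $\Lambda$ times the frozen states. On frozen sites we set $u=0$ for type $A$ and $u=1$ for type $S$. The deviations from the two phases are $D_A=u$ and $D_S=1-u$, and $D_q(Z)=\sum_{x\in Z}\langle D_q(x)\rangle$.

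To each site we assign the energy

$$H(x)=\frac12\sum_{x'\sim x}h(x,x')+\mathbf 1_\Lambda(x)\Big\{\frac V{2s^2}\sum_{x'\sim x,\,x'\in\Lambda}N_h(x)N_h(x')-\frac\lambda sN_h(x)-g-\tau\big[u(x)(1-u(x+z))\mathbf 1_\Lambda(x+z)-\eta\big]\Big\}.\tag{4.3}$$

The last term is a weak probe for part (c), and $z$ is any lattice vector. We always assume

$$|\lambda-\lambda_c|+|g-W(0)|\le\epsilon,\qquad0\le\tau\le\epsilon/(1+|z|_1).\tag{4.4}$$

Let $\mathcal E(Z)=\sum_{x\in Z}\langle H(x)\rangle$. Let $\mathcal E$ be the total energy and $E(P)$ its minimum. Bonds between frozen sites contribute zero. Lemmas 2 and 3 below apply equally to a torus with all tiles active.

Given a finite union of tiles $Z$, measure all its active sites and align the outcome, calling the result $\xi$. Keep the skin values, and replace the interior of each active cell by an aligned minimizer of $\Phi_Q$. This defines a random configuration $\zeta$, with $y_x=\sin^2\alpha_x$ taken from $\zeta$.

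**Lemma 2.** *In every state,*

$$\mathcal E(Z)\ge\mathbb E\Big[\frac s2\Phi_Z(\zeta)+\sum_{x\in Z}B(y_x)\Big]-C_0\epsilon|Z|,\tag{4.5}$$

$$\sum_{x\in Z}\mathbb E|u(x)-y_x|\le\epsilon\big(\mathcal E(Z)+C|Z|\big).\tag{4.6}$$

*Proof.* For (4.5), drop the bonds leaving $Z$, using $h\ge-C$, and measure only the skins. The number of affected bonds is at most $C|Z|/\ell$, so by (M) the error is at most $C\epsilon|Z|$. The same error allows us to set $\lambda=\lambda_c$, $g=W(0)$, $\tau=0$ and to drop the $V$ terms between cells. Given the outcome, the cells decouple and the bonds between them equal $s\phi$. Now apply (A) and (4.2).

For (4.6), note that $\Phi_Q(\zeta)\le\Phi_Q(\xi)$ and that $\xi=\zeta$ on the skin. Summing (2.3) along paths in the cell gives

$$\big|\min\{|\xi_{x,h}|^2/\rho_c,1\}-y_x\big|\le C_\ell\sqrt{\Phi_Q(\xi)}\le C_\ell\,s^{-1/2}\big(1+s\Phi_Q(\xi)\big).$$

By (M), $s\,\mathbb E\Phi_Z(\xi)\le\mathcal E(Z)+C|Z|$. Together with (O), this gives (4.6) for large $s$. ∎

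*Proof of part (a).* Take $\lambda=\lambda_c$, $g=W(0)$, $\tau=0$, and a translation invariant state of bounded energy per site. By (M) and (2.2), $\mathbb E(1-\xi_0^2-\rho_c)^2\le C/s$. Since $|\xi_h|^2\le1-\xi_0^2$, property (O) gives

$$\langle N_h\rangle/s=\rho_c\langle u\rangle+O(s^{-1/2}).\tag{4.7}$$

Lemma 2 and the Lipschitz continuity of $W$ then bound the energy per site at $\mu=0$ from below by $\langle W(u)\rangle-C\epsilon$. This gives both lower bounds, the second by Jensen's inequality.

For the upper bounds, put every skin in the state $(\theta_0,\alpha)$ and every cell interior in its ground state, and average over translations. By (4.1) the energy per site is at most $W(y)+C\epsilon$. Appendix B shows that $N_h/s\to\rho_cy$ in probability. Mixtures of these states give the convex envelope. Finally let $\epsilon\to0$. ∎

From here on $V<V_c$. Put $\Theta_Z=s\Phi_Z+\sum_{x\in Z}B(y_x)$ and $\mathcal E^+(Z)=\mathcal E(Z)+C_0\epsilon|Z|$. Then $\mathcal E^+$ is additive over tiles, and

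$$\mathcal E^+(Z)\ge\tfrac12\,\mathbb E\,\Theta_Z(\zeta)\ge0.\tag{4.8}$$

The next lemma says that the system can be cut cheaply wherever it is close to a pure phase.

**Lemma 3.** *Suppose the shell $Z=\partial\Omega$ is finite and has no frozen tile of a type other than $q$. Let $P'$ arise from $P$ by freezing all tiles outside $\Omega$ in type $q$. For every state of $P$ there is a state of $P'$ with total energy at most*

$$\mathcal E(\Omega)+C\big[\mathcal E^+(Z)+D_q(Z)+\epsilon|Z|\big].\tag{4.9}$$

*In this state the sites of $\Omega$ adjacent to its complement are in $\xi^q$.*

*Proof.* First discard the probe terms that do not lie entirely in $\Omega\setminus Z$. A path from $\Omega\setminus Z$ to its complement meets $Z$, so there are at most $(1+|z|_1)|Z|$ of them. By (4.4) they total at most $C\epsilon|Z|$.

Let $R(\zeta)$ be the lowest energy of the remaining terms involving $\Omega\setminus Z$, with the adjacent skin sites held in $\zeta$. Measuring the skins in $Z$ and using (A) and (4.2), as in Lemma 2, gives

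$$\mathcal E(\Omega)\ge\mathbb E\,R(\zeta)-C\epsilon|Z|.$$

Let $\chi(x)=\min\{1,(\mathrm{dist}_\infty(x,\Omega^c)-1)/(w-1)\}$, and define $\zeta'$ on $Z$ by

$$\theta'=\theta_0+\chi(\theta-\theta_0),\qquad\alpha'=\alpha_q+\chi(\alpha-\alpha_q).$$

Then $\zeta'=\zeta$ next to $\Omega\setminus Z$, and $\zeta'=\xi^q$ next to $\Omega^c$. Frozen sites are unchanged.

Write $d_x=y_x$ if $q=A$ and $d_x=1-y_x$ if $q=S$. We have $(\alpha_x-\alpha_q)^2\le Cd_x$ and $s|\nabla\chi|^2\le C$. By (3.5), $B(y'_x)\le Cd_x$. Hence (2.3) gives

$$\Theta_Z(\zeta')\le C\,\Theta_Z(\zeta)+C\sum_{x\in Z}d_x .$$

Hold the skins in $\zeta'$, and put the cell interiors and $\Omega\setminus Z$ in their ground states. By (4.1) the energy is at most $R(\zeta)+2\Theta_Z(\zeta')+C\epsilon|Z|$. Averaging, and using (4.6) and (4.8), proves (4.9). ∎

We also need to know that a state of low total energy has no large local concentration of energy.

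**Lemma 4.** *If $\mathcal E\le E(P)+E'$, then $\mathcal E(Y)\le E'+C|Y|$ for every finite union of tiles $Y$.*

*Proof.* Let $Y_n$ be $Y$ with $n$ layers of tiles added. Put $a_n=\mathcal E(Y_n)+C|Y_n|$, with $C$ so large that every site contributes a nonnegative amount.

Let $\bar\alpha(x)$ be $\frac\pi2\min\{1,\mathrm{dist}_\infty(x,\text{frozen }A\text{ sites})/w\}$. It has the prescribed value on every frozen site. Measure and align all active sites of $Y_{n+1}$. Interpolate as in Lemma 3 between $(\theta_0,\bar\alpha)$ on $Y_n$ and the measured values at the outer edge of $Y_{n+1}$. Use the resulting product state on $Y_{n+1}$, and minimize the energy outside.

By (M) and (2.3), the new bonds inside $Y_{n+1}$ have mean energy at most $C(a_{n+1}-a_n)+C|Y_{n+1}|$. The old ones had energy at least $a_n-C|Y_{n+1}|$. By (M) and (A), all other terms rise by at most $C|Y_{n+1}|$. The new energy is at least $E(P)$, so

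$$a_n\le E'+C(a_{n+1}-a_n)+C|Y_{n+1}|.$$

We now use the hole-filling argument [17]. With $\vartheta=C/(1+C)$, the inequality gives $a_n-E'\le\vartheta(a_{n+1}-E')+|Y_{n+1}|$. Since $|Y_n|\le(2n+1)^d|Y|$ and $a_n\le Cs|Y_n|$, iteration yields $a_0\le E'+C|Y|$. ∎

## V. Energy of domain walls

We now choose the parameters in the following order.

1. Take $\eta$ small, and put $f=\eta/(2\cdot3^d)$.
2. Take an integer $M\ge1/f$ large, and put $\epsilon=f/M^d$.
3. Choose $\ell$ by Lemma 1, and finally take $s$ large.

Tiles are grouped into cubic *blocks* of side $L=Mw$. A problem is *regular* if each frozen tile lies in a cube of side $L$ made of frozen tiles of the same type.

Put $\rho_A=\eta$ and $\rho_S=\rho_c(1-\eta)$. Let $g_*+\lambda_*\rho$ be the line through the graph of $e_s$ at these two densities. Our aim is to show that it is a supporting line. We start from supporting lines at the two ends.

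**Lemma 5.** *For $q=A,S$ there is a supporting line $g_q+\lambda_q\rho$ of $e_s$ at $\rho_q$ with the following property. If all frozen tiles have type $q$ and $(\lambda,g,\tau)=(\lambda_q,g_q,0)$, then*

$$E(P)\ge-C_1f|\partial\Lambda|.\tag{5.1}$$

*Proof.* On a large torus take a translation invariant state of least energy at mean density $\rho_q$. Take $(\lambda,g)$ from a supporting line of the torus energy at that density. Along a subsequence of tori these parameters converge to a supporting line $(\lambda_q,g_q)$ of $e_s$.

By part (a) and (3.5), $e_s(\rho)\to W(0)+\lambda_c\rho$ on $(0,\rho_c)$. By convexity, $(\lambda_q,g_q)$ and $(\lambda_*,g_*)$ therefore tend to $(\lambda_c,W(0))$ as $s\to\infty$. Thus (4.4) holds for large $s$ and large tori.

The chosen state has $\langle H(x)\rangle=0$ at every site, and no state of the torus has negative energy. By (4.7), $\langle D_q(x)\rangle\le Cf$.

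Apply Lemma 3 to the complement $\Omega$ of $\Lambda$, for which $|\partial\Omega|\le3^d|\partial\Lambda|$. This gives a state of energy at most $Cf|\partial\Lambda|$ whose sites adjacent to $\Lambda$ are in $\xi^q$. Insert the ground state of $P$ into $\Lambda$. The energies add, apart from $V$ terms of total size $C|\partial\Lambda|/w$. The sum is nonnegative, which gives (5.1) in the limit of large tori. ∎

The central estimate is that a similar bound holds for the line $g_*+\lambda_*\rho$, for either boundary type and for mixed types.

**Proposition.** *Let $(\lambda,g)=(\lambda_*,g_*)$, and let $z$ and $\tau$ obey (4.4). Every regular problem satisfies*

$$E(P)\ge-(C_1+3)f|\partial\Lambda|.\tag{5.2}$$

We prove this by contradiction, in this section and the next. Let $P$ be a regular problem that violates (5.2) and has the fewest active tiles.

The *window* of a block $b$ is the cube of side $3L$ centered on it. Write $\bar u_b$ and $\bar D_{q,b}$ for averages over the window. In an occupation number configuration, $b$ is *$q$-good* if $\bar D_{q,b}\le f$, and *bad* if it is good for neither type. Since $2\cdot3^df<1$, we have three elementary facts.

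- Touching good blocks have the same type.
- A block containing a frozen tile can only be good of that tile's type. This is because regularity places a frozen cube of side $L$ in its window.
- The window of a bad block contains an active tile.

Let $\Gamma$ be a maximal set of bad blocks linked by steps of at most two blocks in each coordinate, and let $|\Gamma|$ be their number. Let $Y_0$ be the union of their windows. The blocks outside $Y_0$ that touch it form the *collar*, and all of them are good.

We use the following fact about $\mathbb Z^d$, $d\ge2$, with adjacency defined by touching [18]: the neighbors of a finite connected set that lie in one component of its complement form a connected set. Hence the collar has a single type $q_i$ in each component $O_i$ of the complement of $Y_0$.

A *contour* is such a set $\Gamma$ together with its types $q_i$, arising from at least one configuration of $P$. For a fixed contour, define a function of the occupation numbers by

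$$F=\sum_{b\in\Gamma}\big(f-\min\{\bar u_b,1-\bar u_b\}\big)_++\sum_i\sum_{b\in\text{collar}\cap O_i}\big(\bar D_{q_i,b}-f\big)_+ .$$

It vanishes whenever the contour is present. Put $\sigma=|\Gamma|L^d/M$.

**Lemma 6.** *Every state of $P$ supported on configurations with $F\le f|\Gamma|/4$ has $\mathcal E\ge E(P)+f\sigma$.*

*Proof.* Suppose instead that $\mathcal E<E(P)+f\sigma$. For $0\le n\le M$, let $Y_n$ be $Y_0$ with $n$ layers of tiles added. Put $Z_n=Y_{n+1}\setminus Y_n$ and $a_n=\mathcal E^+(Y_n)$. The sequence $a_n$ is nondecreasing, $|Z_n|\le C\sigma$, and $|Y_M|\le CM\sigma$.

*Step 1: the core costs energy.* We claim that

$$a_0\ge cf^{1-1/d}\sigma.\tag{5.3}$$

Consider first an aligned configuration whose mean of $y$ over a window lies in $[f/4,1-f/4]$. We show that $\Theta\ge cf^{1-1/d}L^d/M$ on that window.

Suppose that for some $y_*\in[\frac13,\frac23]$ one of the sets $\{y>y_*\}$, $\{y\le y_*\}$ fills less than a fraction $f/8$ of the window. The other set then carries $\sum B\ge cfL^d$ by (3.5). This suffices, because $M\ge1/f$.

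Otherwise we use the isoperimetric inequality in a cube [19]: the number of bonds between a set and its complement is at least $c$ times the smaller volume to the power $1-1/d$. Each of these level sets then has at least $cf^{1-1/d}L^{d-1}$ boundary bonds.

Let $\tilde y$ be $y$ truncated to $[\frac13,\frac23]$. As in the Modica–Mortola argument [20], every bond obeys

$$s\phi+B(y)+B(y')\ge c\sqrt s\,|\tilde y-\tilde y'|.$$

To see this when $\tilde y\ne\tilde y'$, note that either $|y-y'|\ge\frac16$ or both values of $B$ exceed $c$. Summing over bonds and integrating over $y_*$ gives $\Theta\ge c\sqrt s\,f^{1-1/d}L^{d-1}$, as required.

Now return to the quantum state. We may assume $a_0\le\sigma$. Since $F\le f|\Gamma|/4$, at least half the blocks of $\Gamma$ have $\bar u_b\in[f/2,1-f/2]$. By (4.6) and Markov's inequality, the expected number of these windows in which the means of $u$ and $y$ differ by more than $f/4$ is at most $C\epsilon|\Gamma|/f\le|\Gamma|/4$. Each site lies in at most $3^d$ windows, so (4.8) gives (5.3).

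*Step 2: cutting along the collar.* Let $D(Z_n)=\sum_iD_{q_i}(Z_n\cap O_i)$. The bound on $F$ gives $\sum_{n<M}D(Z_n)\le CfM\sigma$. Hence $D(Z_n)\le Cf\sigma$ for at least half the values $n<M$. Fix one of them.

The region $\Omega_i=O_i\setminus Y_n$ has shell $Z_n\cap O_i$. This shell lies in collar blocks of type $q_i$, so it has no frozen tile of the other type. Freeze the complement of $\Omega_i$ in type $q_i$, obtaining a problem $P_i$ with active set $\Lambda_i$.

This problem is regular. The complement of $\Omega_i$ is a union of cubes of side $L$. A frozen cube of the other type avoids the shell, so it lies entirely inside or entirely outside $\Omega_i$. Moreover $P_i$ has fewer active tiles than $P$, so it obeys (5.2).

We have $\sum_i|\partial\Lambda_i|\le|\partial\Lambda|+|Z_n|$, while $P$ violates (5.2). Therefore $\sum_iE(P_i)\ge E(P)-Cf\sigma$. Applying Lemma 3 to each term of $\mathcal E=\mathcal E(Y_n)+\sum_i\mathcal E(\Omega_i)$ gives

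$$f\sigma>\mathcal E-E(P)\ge a_n-C(a_{n+1}-a_n)-Cf\sigma .\tag{5.4}$$

*Step 3: contradiction.* For small $f$, (5.3) shows that the terms of order $f\sigma$ in (5.4) total at most $a_n/2$. Hence $a_{n+1}\ge(1+c)a_n$ for at least half the values of $n$, and

$$a_M\ge(1+c)^{M/2}\,cf^{1-1/d}\sigma .$$

But Lemma 4 gives $a_M\le CM\sigma$. These bounds are incompatible for large $M$. ∎

## VI. Phase diagram

We now convert the energy cost of a contour into a bound on its probability. We use an Agmon estimate [21], which plays the role of the bottleneck bound of Ref. [12].

Let $\Psi$ be a normalized ground state vector of $P$, and let $H_P=\sum_xH(x)$. For a constant $\kappa$, define the diagonal operator

$$G=\exp\big[\kappa\,(f|\Gamma|/4-F)_+\big]-1 .$$

The eigenvalue equation gives, in the occupation number basis,

$$\langle G\Psi|H_P-E(P)|G\Psi\rangle=-\frac12\sum_{\mathbf n,\mathbf n'}(H_P)_{\mathbf{nn}'}\big(G(\mathbf n)-G(\mathbf n')\big)^2\,\overline{\Psi(\mathbf n)}\,\Psi(\mathbf n').\tag{6.1}$$

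Only hole moves on $CL^d|\Gamma|$ bonds change $F$. Each has amplitude at most $Cs$ and changes $F$ by at most $C/(sL^d)$. Bounding the left side of (6.1) by Lemma 6, we obtain, for fixed $\kappa$ and large $s$,

$$\frac{f|\Gamma|L^d}{M}\,\|G\Psi\|^2\le\frac{C\kappa^2|\Gamma|}{sL^d}\,\|(G+1)\Psi\|^2 .$$

For large $s$ this implies $\|G\Psi\|\le1$. The contour thus has probability at most $(e^{\kappa f|\Gamma|/4}-1)^{-2}$ in $\Psi$.

There are at most $e^{Cn}$ contours with $|\Gamma|=n$ whose set $Y_0$ contains or surrounds a given block $b$. We fix $\kappa$, depending on $f$ but not on $s$, so that their total probability is at most $f$.

Let $q$ be the frozen type at infinity. If no contour contains or surrounds $b$, then $b$ is $q$-good. To see this, take a path of blocks from $b$ to infinity and divert it around each contour along the connected exterior collar. The resulting path has only good blocks. Hence

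$$\mathrm{Prob}(b\text{ is not }q\text{-good})\le f\qquad\text{for every }b.\tag{6.2}$$

*Completion of the proof of the Proposition.* A block containing a frozen tile of the other type is never $q$-good. By (6.2), all frozen tiles of $P$ therefore have type $q$, and Lemma 5 is available.

Equation (6.2) also gives $\langle\bar D_{q,b}\rangle\le2f$, so $D_q(b)\le\eta L^d$. Any block that is only partly active contains a tile of $\partial\Lambda$. It follows that

$$D_q(\Lambda)\le\eta|\Lambda|+M^d|\partial\Lambda|.\tag{6.3}$$

Put $N=\sum_{x\in\Lambda}\langle N_h(x)\rangle/s$. Since $\rho_cu\le N_h/s\le u$, we find

$$N\le\rho_A|\Lambda|+M^d|\partial\Lambda|\quad(q=A),\qquad N\ge\rho_S|\Lambda|-M^d|\partial\Lambda|\quad(q=S).$$

Convexity gives $\lambda_A\le\lambda_*\le\lambda_S$, and $|\lambda_q-\lambda_*|\le2\epsilon$. In both cases, therefore,

$$(\lambda_q-\lambda_*)(N-\rho_q|\Lambda|)\ge-2\epsilon M^d|\partial\Lambda|=-2f|\partial\Lambda|.$$

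The left side is exactly the change in the energy of $\Psi$ when $(\lambda_q,g_q)$ is replaced by $(\lambda_*,g_*)$, because the two lines meet at $\rho_q$.

For either $q$, the sum of $\langle u(x)(1-u(x+z))\rangle$ over active pairs is at most $D_q(\Lambda)$. By (6.3), the probe term contributes at least $-f|\partial\Lambda|$. Adding these two bounds to (5.1) gives $E(P)\ge-(C_1+3)f|\partial\Lambda|$. This contradicts the choice of $P$. ∎

*Proof of parts (b) and (c).* Take a translation invariant state with density $\rho$ and with energy per site $e$ at $\mu=0$. Restrict it to a large cube $\Lambda$ and freeze the exterior in type $A$. Divide (5.2) by $|\Lambda|$ and let the cube grow at fixed $s$ and $z$. The boundary terms vanish, leaving

$$e-\lambda_*\rho-g_*\ \ge\ \tau\big[\langle u(0)(1-u(z))\rangle-\eta\big].\tag{6.4}$$

With $\tau=0$ this says that $e_s(\rho)\ge g_*+\lambda_*\rho$ for all $\rho$. Equality holds at $\rho_A$ and $\rho_S$, so by convexity it holds between them. This proves (b), with $\mu_c=\lambda_*/s$.

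In a ground state at $\mu_c$ the left side of (6.4) vanishes. Choosing $\tau=\epsilon/(1+|z|_1)$ proves (c). The required size of $s$ does not depend on $z$. ∎

We can now read off the phase diagram. As $\mu$ crosses $\mu_c$, the density jumps from at most $\eta$ to at least $\rho_c-\eta$.

In an ergodic ground state, averaging (c) over $x'$ gives $\langle u\rangle(1-\langle u\rangle)\le\eta$. By (4.7), its density is within $O(\eta)$ of $0$ or of $\rho_c$. The translation average of a periodic pure phase is ergodic. Hence no pure phase, whether uniform or striped with any period, has a density in the interior of the jump. Ground states at such densities are macroscopic mixtures of two phases.

The two phases have the expected local order. In a ground state at $\mu_c$, (M) and (2.2) give $\mathbb E\,v\le C/s$ and $\mathbb E|m(x)-m(x')|^2\le C|x-x'|^2/s$. For $0<|x-x'|\ll\sqrt s$ it follows that

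$$\frac1{s^2}\sum_{j=2}^4\langle X_j(x)X_j(x')\rangle=4r(\rho_c-\rho)+o(1),\qquad\frac1{s^2}\sum_{i=1,5}\langle X_i(x)X_i(x')\rangle=4r\rho+o(1).$$

On these scales the low density phase is antiferromagnetic and the high density phase is superconducting.

## VII. Conclusion

We have shown that two predictions of the projected SO(5) model survive quantum fluctuations in a precise form. The static symmetry becomes exact at large $s$, with a barrier (3.3) that is smaller than the mean-field energy scale by a factor $1/s$. The pinning of the chemical potential is exact already at large finite $s$.

The mechanism of the pinning differs from the mean-field one. The zero-point energy is the zone average of the square root of a linear function of doping, and is therefore concave. For $V<V_c$ it replaces the uniform rotation of the superspin by macroscopic phase separation, and it does not produce stripes.

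Our proof has three limitations. It requires large $s$ and gives no numerical threshold, so for $s=1$ the evidence remains that of the simulations [7–9]. It locates the ends of the jump only up to an arbitrarily small $\eta$, and does not show that the low density phase is exactly undoped. Finally, the long range order that it establishes is in the hole density. Magnetic and superconducting order are obtained only at distances small compared with $\sqrt s$.

## Appendix A: Alignment of the boundary

We prove (A) by a loop expansion of the kind used for classical $O(n)$ models [22].

Regard the space of $s$ bosons as the symmetric subspace of $(\mathbb C^5)^{\otimes s}$. Extend the Hamiltonian to the whole tensor product by writing each $t_a^\dagger t_b$ as a sum over the $s$ factors. Call this extension $\tilde H$, and let $\tilde H_{\rm al}$ be the one with aligned neighbors.

The extension cannot raise the lowest eigenvalue. For $\tilde H_{\rm al}$ it does not lower it either. All off-diagonal elements of $\tilde H_{\rm al}$ are nonpositive, so it has a nonnegative ground state, and the symmetrization of this state is a nonzero ground state.

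Choose $E_0$ so that $E_0-\tilde H$ and $E_0-\tilde H_{\rm al}$ are positive operators. Expand $\mathrm{Tr}(E_0-\tilde H)^n$ in the product basis. Fix a history that records which terms act, and whether each factor holds a singlet, a magnon or a hole pair. The diagonal weights are nonnegative and do not depend on magnon flavor.

The operators $\sum_jX_jX_j'$ join magnon segments into strands of constant flavor. On summing over flavors, each closed strand gives a factor $3$. Each open strand gives $\sum_jm_jm_j'$, evaluated at the two boundary sites where it ends. A hole created or destroyed at the boundary gives $m_1\pm im_5$. All other factors are nonnegative and unaffected by alignment.

Alignment replaces each boundary factor by a nonnegative number that is at least its modulus. Hence $\mathrm{Tr}(E_0-\tilde H)^n\le\mathrm{Tr}(E_0-\tilde H_{\rm al})^n$. Taking $n$th roots and letting $n\to\infty$ proves (A).

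## Appendix B: Spin waves in a single cell

We prove Lemma 1 by a large-spin limit of the type studied in Ref. [14].

Let $\zeta^*$ be an aligned minimizer with the same skin as $\zeta$, and put $\Phi^*=\Phi_Q(\zeta^*)$. Since alignment cannot increase $\phi$, $\zeta^*$ also minimizes among all coherent states with this skin. The product trial state and (M) give $|E_Q-s\Phi^*|\le C\ell^d$. As $B$ is bounded, (4.1) and (4.2) both hold whenever $s\Phi_Q(\zeta)\ge C'\ell^d$, for a suitable constant $C'$.

If the lemma failed at fixed $\ell$ for arbitrarily large $s$, there would thus be a sequence of counterexamples with $s\Phi_Q(\zeta)$ bounded. By (2.3), both $\zeta$ and $\zeta^*$ then lie within $O(s^{-1/2})$ of a uniform state $(\theta_0,\alpha_s)$. Passing to a subsequence, we may assume that $\alpha_s\to\alpha$ and that $E_Q-s\Phi^*$ converges. It suffices to show that the limit is within $\epsilon\ell^d/2$ of $\ell^dB(y)$.

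At each interior site, make the Holstein–Primakoff transformation about $\zeta_x^*$. This embeds the cell in a Fock space with finitely many modes. Let $\mathcal N$ count the quanta in these modes.

The terms of order $\sqrt s$ vanish because $\zeta^*$ is stationary. On each vector with finitely many quanta, the cell Hamiltonian minus $s\Phi^*$ therefore converges to $H_2+E_2$. Here $H_2$ is the sum of (3.1) over the Dirichlet modes $k_i\in\frac\pi{\ell-1}\{1,\dots,\ell-2\}$, and

$$E_2=\ell^d\big[dV\rho_c^2y^2-\lambda_c\rho_cy-W(0)\big]+O(\ell^{d-1}).$$

Trial vectors show that the limit of $E_Q-s\Phi^*$ is at most the lowest eigenvalue of $H_2+E_2$.

For the opposite inequality we bound $\mathcal N$. When $\xi_0$ is bounded away from zero, $\xi$ is a Lipschitz function of $\xi_0$, $m$ and $\mathrm{Im}\,\xi_j$. When it is not, $v(\xi)\ge c$. Summing (2.2) along paths to the skin therefore gives, for every configuration $\xi$ with the prescribed skin,

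$$\sum_x\big(1-|\bar\zeta_x^*\cdot\xi_x|^2\big)\le C_\ell\big(\Phi_Q(\xi)+1/s\big).$$

Measuring the ground state and using (M) turns this into $\langle\mathcal N\rangle\le C_\ell$. In particular $N_h/s\to\rho_cy$ in probability.

A subsequence of the ground states consequently converges in norm to a unit vector. This vector solves the eigenvalue equation of $H_2+E_2$ when tested against vectors with finitely many quanta. Such vectors are analytic for a quadratic Hamiltonian, so $H_2$ is essentially self-adjoint on them by Nelson's theorem [23]. The limit of $E_Q-s\Phi^*$ is thus an eigenvalue of $H_2+E_2$, and hence the lowest one.

Finally, the zero-point energy of $H_2$ is a Riemann sum for the integral in (3.2), whose integrand is jointly continuous in $k$ and $y$. The limit therefore equals $\ell^dB(y)+o(\ell^d)$, uniformly in $y$. Choosing $\ell$ large completes the proof.
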